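\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Ga}{\varGamma}
\newcommand{\Om}{\varOmega}
\newcommand{\tv}{\tilde v}
\newcommand{\bD}{\bar D}
\newcommand{\so}{\mathcal S_0}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of the curvature estimates]{A short proof of the
curvature estimates for Weingarten hypersurfaces in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35K55, 53C21, 53E10}
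\keywords{curvature estimates, Weingarten hypersurface, curvature flows}

\begin{abstract}
We give a short proof of Gerhardt's curvature estimate for general concave
curvature functions $F$ in a Riemannian manifold. The function $F$ is
compared with a weighted trace of the second fundamental form in a rotating
frame, and the rotation is chosen to cancel the critical third order terms.
Neither the second derivatives of $F$ nor a distinction of cases is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Om$ be a precompact domain in a Riemannian manifold $N$ of dimension
$n+1$, and let $F$ be a symmetric function on an open, convex, symmetric
cone $\Ga\subset\mathbb R^n$. A symmetric tensor is called
\emph{admissible} if its eigenvalues lie in $\Ga$, and $F$ is then evaluated
at these eigenvalues. We are interested in closed hypersurfaces $M$, with
metric $g$ and admissible second fundamental form $h$, which solve
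\begin{equation}\label{eq}
F_{|M}=f
\end{equation}
for a given positive function $f$ on $\bar\Om$. The main difficulty is to
bound their principal curvatures $\ka_1\le\dots\le\ka_n$.

For general concave $F$ such a bound was proved by Gerhardt \cite{G08}.
The maximum principle, applied to $\log\ka_n$ plus lower order terms,
produces a term of the wrong sign which is quadratic in $D\ka_n$. Following
Sheng, Urbas and Wang \cite{SUW}, he controls it by means of the quotients
\[
\frac{F_i-F_j}{\ka_i-\ka_j},\qquad F_i=\frac{\partial F}{\partial\ka_i},
\]
which occur in the second derivative of $F$ with respect to $h$. This
requires the formula for that derivative, the ordering of the $F_i$, and
separate arguments for $\abs{\ka_1}\ge\epsilon\ka_n$ and for
$\ka_1\ge-\epsilon\ka_n$. Later proofs of related estimates also use the
formula, together with a splitting into cases or into groups of indices,
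cf.\ \cite{Gu,GSX} and, recently, \cite[Lemmas 2.1 and 3.1]{RWY}.

We shall dispense with all three. Concavity will enter only through the
following classical inequality.

\begin{lem}\label{L:support}
Let $F\in C^1(\Ga)$ be symmetric, concave and homogeneous of degree $1$.
Fix $\ka\in\Ga$ and let $F_i=F_i(\ka)$. Then
\begin{equation}\label{support}
F(a)\le\sum_iF_i\,a(E_i,E_i)
\end{equation}
for every admissible tensor $a$ and every orthonormal basis $(E_i)$, with
equality if $a(E_i,E_j)=\ka_i\delta_{ij}$.
\end{lem}

\begin{proof}
Let $(e_j)$ be an orthonormal eigenbasis of $a$ with eigenvalues $\mu_j$,
and put $d_i=a(E_i,E_i)=\sum_j\spd{E_i}{e_j}^2\mu_j$. The matrix
$(\spd{E_i}{e_j}^2)$ is doubly stochastic, hence, by Birkhoff's theorem, a
convex combination of permutation matrices. Thus $d\in\Ga$ and
\[
F(\mu)\le F(d)\le F(\ka)+\sum_iF_i(d_i-\ka_i).
\]
Both claims now follow from Euler's relation $F(\ka)=\sum_iF_i\ka_i$.
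\end{proof}

We apply \eqref{support} along a single geodesic, in a frame that rotates
with an angular velocity of our choice. The derivatives of $h$ then appear
only linearly. If the angular velocity is a suitable multiple of the
gradient of the convex function in the test function, they cancel, except
for one term which is harmless.

Several ingredients are borrowed. The test function is that of \cite{G08}.
Differentiation along infinitesimal rotations was used for Hessian equations
by Caffarelli, Nirenberg and Spruck \cite{CNS} and, to second order, by
Ivochkina, Trudinger and Wang \cite{ITW}. Free parameters in the extension
of an eigenvector occur in Andrews' maximum principle for tensors \cite{A}.
We replace $\ka_n$ by a function touching it, as do Brendle, Choi and
Daskalopoulos \cite[Lemma 5]{BCD}. What is new, to our knowledge, is the
choice of the rotation and the resulting cancellation.

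The hypotheses are those of \cite{G08}.

\begin{assumption}\label{A}
The cone $\Ga$ contains the positive cone $\Ga_+$. The function
$F\in C^{m,\alpha}(\Ga)\cap C^0(\bar\Ga)$, $m\ge4$, $0<\alpha<1$, is
symmetric, concave and homogeneous of degree $1$. It satisfies $F>0$ and
$F_i>0$ in $\Ga$, and vanishes on $\partial\Ga$.
\end{assumption}

Given $0<f\in C^{m,\alpha}(\bar\Om)$, let $M(t)\subset\bar\Om$,
$0\le t<T^*$, be closed admissible hypersurfaces moving by
\begin{equation}\label{flow}
\dot x=-(F-f)\nu,
\end{equation}
where $M(0)=M_0$ is of class $C^{m+2,\alpha}$ and satisfies $F\ge f$. Signs
are fixed by the Gau{\ss} formula and the Weingarten equation
\begin{equation}\label{GW}
x_{;ij}=-h_{ij}\nu,\qquad \nu_{;i}=h_i^kx_{;k}.
\end{equation}
We suppose that, for a unit vector field $\eta$ of class $C^2(\bar\Om)$ and
a constant $\theta>0$, all $M(t)$ satisfy
\begin{equation}\label{C1}
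\tv=\spd\eta\nu\ge2\theta.
\end{equation}

\begin{rem}
This covers the case in which the $M(t)$ are graphs, with uniform
$C^1$-estimates, over a compact manifold $\so$ in Gaussian coordinates,
\[
d\bar s^2=e^{2\psi}\{(dx^0)^2+\sigma_{ij}dx^idx^j\}.
\]
One takes $\eta=\pm e^{-\psi}\partial/\partial x^0$, cf.\
\cite[Remark 1.3]{G08}.
\end{rem}

The main result is \cite[Theorem 1.4]{G08}.

\begin{thm}\label{T:est}
Let $F$ and the flow be as above, and let $\chi\in C^2(\bar\Om)$ be strictly
convex. Then
\begin{equation}
\ka_i\le c\qquad\text{on }M(t),\quad0\le t<T^*,
\end{equation}
where $c$ is determined by $\abs f_{2,\Om}$, $\theta$, $F(1,\dots,1)$,
$\max_{M_0}\ka_n$, the $C^1$-norm of $\chi$ and a positive lower bound for
its Hessian, and the ambient data, i.e., $n$, the $C^1$-norm of the
curvature tensor and the $C^2$-norm of $\eta$ in $\bar\Om$.

Furthermore, the principal curvatures of all $M(t)$ lie in one compact
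subset of $\Ga$.
\end{thm}

The proof uses only Lemma~\ref{L:support}, the structure equations and first
variation formulas of a hypersurface, and the maximum principle. For
completeness we also include Gerhardt's application of the estimate,
\cite[Theorem 1.5]{G08}.

\begin{thm}\label{T:ex}
Let $F$ satisfy Assumption~\ref{A} with $\Ga=\Ga_+$, and let
$0<f\in C^{m,\alpha}(\bar\Om)$. Suppose that $\bar\Om$ carries a strictly
convex function of class $C^2$ and is covered by normal Gaussian coordinates
\textup($\psi=0$\textup), in which $\Om=\{u_1<x^0<u_2\}$ for functions
$u_1<u_2$ in $C^{m+2,\alpha}(\so)$. Let the $M_i=\graph u_i$ be strictly
convex with respect to the normal along which $x^0$ increases, and let
\[
F_{|M_1}\le f,\qquad F_{|M_2}\ge f.
\]
Then the flow \eqref{flow} starting at $M_2$ exists for all time and
converges to a strictly convex solution of \eqref{eq} of class
$C^{m+2,\alpha}$.
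\end{thm}

\section{Curvature estimates}

We write $D$, or indices after a semicolon, for covariant derivatives in
$M(t)$, and $\bD$ for those in $N$. At a given point we compute in an
orthonormal basis $(e_i)$ with $h_{ij}=\ka_i\delta_{ij}$. There
$F^{ij}=\partial F/\partial h_{ij}=F_i\delta_{ij}$, and we set
\[
L\varphi=\dot\varphi-F^{ij}\varphi_{;ij}
=\dot\varphi-\sum_iF_i\varphi_{;ii}.
\]
A repeated lower index is summed only where this is indicated. Constants
$c$, and those implied by $O(\cdot)$, depend only on the data listed in
Theorem~\ref{T:est}.

Lemma~\ref{L:support}, once with $a=g$ and once at the point $(1,\dots,1)$
with $a=h$, gives
\begin{equation}\label{elem}
\sum_iF_i\ge F(1,\dots,1),\qquad
0<F\le\tfrac1nF(1,\dots,1)\sum_i\ka_i.
\end{equation}
In particular $\ka_n>0$, $\abs{\ka_i}\le n\ka_n$ and $F\le c\ka_n$.

For any normal variation $\dot x=-V\nu$ one has
\begin{equation}\label{var}
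\dot\nu=DV,\qquad
\dot h_i^j=g^{jk}V_{;ik}+V(h_i^kh_k^j+J_i^j),
\end{equation}
where $J=\bar R(\cdot,\nu)\nu$, cf.\ \cite[Section 2.3]{G06}. In our case
$V=F-f$.

By the Codazzi equation, $h_{ij;k}-h_{ik;j}$ equals, up to sign,
$\spd{\bar R(e_j,e_k)e_i}\nu$. This tensor is $O(1)$, and by \eqref{GW} its
covariant derivative is $O(1+\ka_n)$. By the Gau{\ss} equation, the
sectional curvature of $M(t)$ in the plane of $e_i$ and $e_n$, $i<n$, is
$K_{in}=\ka_i\ka_n+O(1)$. Where $\ka_n\ge1$, the Ricci identity therefore
yields
\begin{equation}\label{comm}
\begin{aligned}
h_{ii;nn}=h_{in;in}+O(\ka_n)
&=h_{in;ni}+K_{in}(\ka_i-\ka_n)+O(\ka_n)\\
&=h_{nn;ii}+\ka_i^2\ka_n-\ka_i\ka_n^2+O(\ka_n).
\end{aligned}
\end{equation}

\begin{lem}\label{L:w}
Let $t_0>0$, and let $w$ be a function, $C^2$ in space and $C^1$ in time,
such that $w\ge\ka_n$ for $t\le t_0$ and $w=\ka_n\ge1$ at a point
$p\in M(t_0)$. Then, for any numbers $b_i$ with $\abs{b_i}\le\ka_n(p)$, we
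have at $p$
\begin{equation}\label{Lw}
\begin{aligned}
\frac{Lw}w\le{}&\sum_iF_i\ka_i^2-f\ka_n+c\sum_iF_i\\
&+\sum_{i<n}F_i\Big\{4b_i\frac{w_{;i}}w
+2b_i^2\Big(1-\frac{\ka_i}{\ka_n}\Big)\Big\}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Extend $e_n$ by parallel transport along the geodesics of $M(t_0)$ issuing
from $p$, and keep it constant in time. The function
$w-h(e_n,e_n)/g(e_n,e_n)$ is non-negative for $t\le t_0$ and vanishes at
$p$. Hence, at $p$,
\begin{equation}\label{touch}
h_{nn;i}=w_{;i},\qquad h_{nn;ii}\le w_{;ii},\qquad\dot w\le\dot h_n^n.
\end{equation}

Let $\gamma(s)$ be the geodesic of $M(t_0)$ with $\gamma(0)=p$ and
$\gamma'(0)=e_n$, and let $P_s$ be the parallel transport along it. Define
a skew-symmetric map $B$ by
\[
Be_i=b_ie_n\quad(i<n),\qquad Be_n=-\sum_{i<n}b_ie_i.
\]
The frame $E_i(s)=P_s\exp(sB)e_i$ is orthonormal, and $h(E_n,E_n)\le w$.
Thus Lemma~\ref{L:support}, with the $F_i$ frozen at $p$, shows that
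\begin{equation}\label{key}
F\le F_nw+\sum_{i<n}F_i\,h(E_i,E_i)\qquad\text{along }\gamma,
\end{equation}
with equality at $s=0$. For $i<n$ we have at $s=0$
\begin{align*}
\frac{d^2}{ds^2}h(E_i,E_i)
&=h_{ii;nn}+4b_ih_{in;n}+2h(Be_i,Be_i)+2h(e_i,B^2e_i)\\
&=h_{ii;nn}+4b_ih_{in;n}+2b_i^2(\ka_n-\ka_i)\\
&\le w_{;ii}+\ka_i^2\ka_n-\ka_i\ka_n^2
+4b_iw_{;i}+2b_i^2(\ka_n-\ka_i)+c\ka_n,
\end{align*}
by \eqref{comm}, \eqref{touch} and $h_{in;n}=h_{nn;i}+O(1)$. We compare the
second derivatives of the two sides of \eqref{key}. Since
$\sum_iF_i\ka_i=F$, and since $\ka_i^2\ka_n-\ka_i\ka_n^2$ vanishes for
$i=n$, the result is
\begin{align*}
F_{;nn}\le{}&\sum_iF_iw_{;ii}+\ka_n\sum_iF_i\ka_i^2-F\ka_n^2
+c\ka_n\sum_iF_i\\
&+\sum_{i<n}F_i\{4b_iw_{;i}+2b_i^2(\ka_n-\ka_i)\}.
\end{align*}
On the other hand, $V$ and
$f_{;nn}=\bD^2f(e_n,e_n)-\ka_n\spd{\bD f}\nu$ are $O(\ka_n)$, so
\eqref{var} and \eqref{touch} give
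\[
\dot w\le F_{;nn}+(F-f)\ka_n^2+c\ka_n.
\]
Add the last two inequalities, use $1\le c\sum_iF_i$, and divide by
$w=\ka_n$.
\end{proof}

\begin{lem}[Evolution of $\tv$]\label{L:v}
There holds $\abs{\tv_{;i}}\le c+\abs{\ka_i}$ and
\begin{equation}\label{Lv}
L\tv\ge\tv\sum_iF_i\ka_i^2-c\sum_iF_i(1+\abs{\ka_i}).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta_k=\spd\eta{e_k}$. From \eqref{GW}, the Codazzi equation and
\eqref{var} we obtain
\begin{align*}
\tv_{;i}&=h_i^k\eta_k+\spd{\bD_{e_i}\eta}\nu,\\
\tv_{;ii}&=\sum_kh_{ii;k}\eta_k-\ka_i^2\tv+O(1+\abs{\ka_i}),\\
\dot\tv&=\sum_k(F-f)_{;k}\eta_k-(F-f)\spd{\bD_\nu\eta}\nu
=\sum_kF_{;k}\eta_k+O(1+F).
\end{align*}
As $F_{;k}=\sum_iF_ih_{ii;k}$, the derivatives of $h$ drop out of $L\tv$.
Finally, $1+F\le c\sum_iF_i(1+\abs{\ka_i})$ by \eqref{elem} and Euler's
relation.
\end{proof}

After multiplying $\chi$ by a positive constant we have
$\norm{\bD\chi}\le1$ and $\bD^2\chi\ge c_0\bar g$ with $c_0>0$. Then
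\eqref{flow}, \eqref{GW} and Euler's relation imply
\begin{equation}\label{Lchi}
L\chi=f\spd{\bD\chi}\nu-\sum_iF_i\bD^2\chi(e_i,e_i)\le f-c_0\sum_iF_i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:est}]
Let $\lam\ge1$ be a constant to be fixed below; no constant $c$ will depend
on it. For $0<T<T^*$, let $A$ be the maximum of
\[
\frac{\ka_ne^{\lam\chi}}{\tv-\theta}
\]
over $0\le t\le T$, attained at $p\in M(t_0)$. We shall derive a
contradiction from the assumption that $t_0>0$ and $\ka_n(p)\ge\lam^2$.

Set
\[
w=A(\tv-\theta)e^{-\lam\chi},\qquad b_i=\tfrac12\lam\chi_{;i}(p).
\]
Then $w\ge\ka_n$ for $t\le T$, with equality at $p$. At this point
$1\le\lam\le\lam^2\le\ka_n$, hence
\begin{equation}\label{size}
b_i^2\le\ka_n,\qquad
\Big|\frac{w_{;n}}w\Big|\le\frac{\abs{\tv_{;n}}}\theta+\lam\le c\ka_n.
\end{equation}
In particular, Lemma~\ref{L:w} is applicable. The product rule for
$A(\tv-\theta)=we^{\lam\chi}$ reads, at $p$,
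\begin{equation}\label{prod}
\frac{L\tv}{\tv-\theta}=\frac{Lw}w+\lam L\chi
-\sum_iF_i\Big\{4b_i\frac{w_{;i}}w+4b_i^2\Big\}.
\end{equation}
Insert \eqref{Lw}, \eqref{Lv} and \eqref{Lchi}. The terms containing
$w_{;i}$, $i<n$, cancel. Since
$\frac{\tv}{\tv-\theta}-1=\frac\theta{\tv-\theta}\ge\theta$, there remains
\begin{multline*}
\theta\sum_iF_i\ka_i^2+\lam c_0\sum_iF_i+(\ka_n-\lam)f
\le c\sum_iF_i(1+\abs{\ka_i})\\
-2\sum_{i<n}F_ib_i^2\Big(1+\frac{\ka_i}{\ka_n}\Big)
-4F_n\Big(b_n\frac{w_{;n}}w+b_n^2\Big).
\end{multline*}
Here $(\ka_n-\lam)f\ge0$, and by \eqref{size} the second line is at most
$2\sum_{i<n}F_i\abs{\ka_i}+cF_n\ka_n^{3/2}$. Consequently
\begin{equation}\label{final}
\sum_iF_i\big\{\theta\ka_i^2-c_1(1+\abs{\ka_i}^{3/2})+\lam c_0\big\}\le0,
\end{equation}
where $c_1$ depends only on the data. Fix $\lam$ so large that
$\theta r^2-c_1(1+r^{3/2})+\lam c_0>0$ for all $r\ge0$. Then every summand
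in \eqref{final} is positive, a contradiction.

Thus $\ka_n(p)\le\max(\lam^2,\max_{M_0}\ka_n)$. As
$\theta\le\tv-\theta\le1$ and $T$ was arbitrary, we conclude that
\begin{equation}\label{bound}
\ka_n\le\theta^{-1}e^{\lam\osc\chi}
\max\big(\lam^2,\max_{M_0}\ka_n\big)\qquad\text{for }0\le t<T^*.
\end{equation}

It remains to prove the last assertion. By \eqref{var}, $V=F-f$ solves the
linear equation
\[
LV=\Big\{\sum_iF_i(\ka_i^2+J_{ii})+\spd{\bD f}\nu\Big\}V,
\]
whose coefficients are bounded on compact time intervals. By the maximum
principle $V$ remains non-negative. The principal curvatures therefore lie
in
\[
\{\,\ka\in\bar\Ga\colon\abs{\ka}\le c,\ F(\ka)\ge\min_{\bar\Om}f\,\},
\]
a compact set which does not meet $\partial\Ga$, because $F$ vanishes there.
\end{proof}

\begin{rem}
A solution of \eqref{eq} satisfying \eqref{C1} is a constant flow, so the
maximum $A$ is also attained at a positive time. Hence
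$\ka_n\le\theta^{-1}\lam^2e^{\lam\osc\chi}$, with no reference to initial
data.
\end{rem}

\begin{rem}
For $\ka_i<\ka_n$ the minimum of $4b_iw_{;i}+2b_i^2(\ka_n-\ka_i)$ over all
real $b_i$ is $-2w_{;i}^2/(\ka_n-\ka_i)$. This is the good term that is
usually assembled from the second derivatives of $F$ and of $\ka_n$, cf.\
the proof of \cite[Lemma 2.1]{RWY}. It outweighs the bad term
$w_{;i}^2/\ka_n$ only when $\ka_i\ge-\ka_n$, which explains the customary
distinction of cases. Our $b_i$ are not optimal, but they work whatever the
values of the $\ka_i$.
\end{rem}

\section{Proof of Theorem~\ref{T:ex}}

Here we follow \cite[Section 3]{G08} and, as is done there, rely on the
standard theory of parabolic equations. Extend $f$ to a neighbourhood of
$\bar\Om$ and let $\eta=\bD x^0$. For $M(t)=\graph u(t,\cdot)$ the flow is
equivalent to the scalar problem
\begin{equation}\label{scalar}
\frac{\partial u}{\partial t}=-\tv^{-1}(F-f),\qquad u(0,\cdot)=u_2,
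\end{equation}
on $\so$. On admissible jets the right-hand side is elliptic, of class
$C^{m,\alpha}$ by \cite{B}, and convex in the second derivatives of $u$,
since by Lemma~\ref{L:support} $F$ is an infimum of linear functions of $h$.
There is an admissible solution on a maximal interval $[0,T^*)$. As $u_1$
is a subsolution and $u_2$ a supersolution, the comparison principle gives
$u_1\le u\le u_2$.

To verify \eqref{C1}, regard $u=x^0$ as a function on $M(t)$. Then
$Du=\eta-\tv\nu$ and $\norm{Du}^2=\norm{\nu-\tv\eta}^2=1-\tv^2$. Let
$\mu=1+\sup_{\bar\Om}\norm{\bD^2x^0}$. Since $h>0$ and
$\bD^2x^0(\eta,\cdot)=0$,
\[
\spd{D\tv}{Du}=h(Du,Du)-\tv\,\bD^2x^0(\nu-\tv\eta,\nu-\tv\eta)
\ge-(\mu-1)\tv\norm{Du}^2.
\]
At a minimum point of $\log\tv+\mu u$ on $M(t)$ the left-hand side equals
$-\mu\tv\norm{Du}^2$, so $Du=0$ and $\tv=1$ there. Hence
$\tv\ge\exp(-\mu\osc_{\bar\Om}x^0)$ everywhere.

Theorem~\ref{T:est} now confines the $2$-jets of $u$ to a compact set of
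admissible jets. Thus \eqref{scalar} is uniformly parabolic, and the
Evans--Krylov and Schauder estimates bound $u(t,\cdot)$ in
$C^{m+2,\alpha}(\so)$, uniformly for $t$ away from $0$, cf.\ \cite{K}. It
follows that $T^*=\infty$.

Because $F\ge f$, the bounded function $u$ is non-increasing in $t$. It
therefore converges, in $C^{m+2}(\so)$ by compactness, to a function of
class $C^{m+2,\alpha}$, whose graph $M$ is strictly convex by the last
assertion of Theorem~\ref{T:est}. By \eqref{scalar},
$\partial u/\partial t$ converges as well, and its limit is zero since $u$
is bounded. Hence $M$ solves \eqref{eq}.\qed

\end{document}
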